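\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Bdd}{\mathcal{B}}
\newcommand{\Cpct}{\mathcal{K}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\zat}{z_{\mathrm{at}}}
\newcommand{\ca}{$C^*$-algebra}

\title{Scattered quotients and Haar unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46L30; Secondary 46L51, 22D25}

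\begin{document}

\begin{abstract}
For every state $\varphi$ on a unital \ca{}, we show that the infimum of $\sup_{k\neq 0}|\varphi(u^k)|$ over all unitaries $u$ equals the weight that $\varphi$ gives to scattered quotients.
For tracial and for factorial states the infimum is attained, and one unitary serves any finite number of such states.

In general the infimum is not attained, even when it is zero.
This disproves a conjecture of Thiel.
In fact, the states that admit a Haar unitary may form a set that is neither convex nor Borel.

As an application, we show that a discrete group is nonamenable if and only if every state on its reduced \ca{} admits a Haar unitary.
\end{abstract}

\maketitle

%==========================================================
\section{Introduction}

Let $\varphi$ be a positive functional on a unital \ca{} $A$.
We say that $\varphi$ \emph{admits a Haar unitary} if some unitary $u\in A$ satisfies $\varphi(u^k)=0$ for all integers $k\neq 0$.
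Thiel proved that a tracial state does so precisely when it is diffuse; see \cite[Theorem~5.4]{Thi20}.

For general states there is an obstruction, which comes from the fact that a unitary has countable spectrum in every scattered quotient.
By \cite[Lemma~4.10]{Thi20}, a Haar unitary can only exist if the number
\[
s(\varphi):=\sup\big\{ \|\varphi\|-\|\varphi|_I\| : I\subseteq A \text{ an ideal with $A/I$ scattered} \big\}
\]
is zero.
Thiel conjectured that there is no other obstruction; see \cite[Conjecture~6.1]{Thi20}.

We settle this conjecture.
It is false as stated, but it holds for all states up to an arbitrarily small error that is uniform in the exponent $k$.

\begin{thmIntro}[\ref{prp:formula}, \ref{prp:main}]
\label{thmA}
Every state $\varphi$ on a unital \ca{} $A$ satisfies
\[
\inf_{u\in A\text{ unitary}}\ \sup_{k\neq 0}\,|\varphi(u^k)| = s(\varphi).
\]
For states $\varphi_1,\ldots,\varphi_n$ on $A$, the following are equivalent:
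\begin{enumerate}
\item
$s(\varphi_j)=0$ for all $j$;
\item
for every $\varepsilon>0$ there is a unitary $u\in A$ with $|\varphi_j(u^k)|\leq\varepsilon$ for all $j$ and all $k\neq 0$;
\item
$(\varphi_1,\ldots,\varphi_n)$ is a norm limit of tuples of states with a common Haar unitary.
\end{enumerate}
If each $\varphi_j$ is tracial, factorial, or nowhere scattered, then we may add:
\begin{enumerate}
\setcounter{enumi}{3}
\item
$\varphi_1,\ldots,\varphi_n$ have a common Haar unitary.
\end{enumerate}
\end{thmIntro}

A trace $\tau$ is diffuse exactly when $s(\tau)=0$.
Thus, Thiel's characterization is the equivalence of~(1) and~(4) for a single trace.

\begin{corIntro}[\ref{prp:commonNWS}, \ref{prp:noFD}]
Any finitely many diffuse tracial states on a unital \ca{} have a common Haar unitary.
A unital \ca{} has no finite-dimensional representations exactly when the states admitting a Haar unitary are norm-dense in its state space.
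\end{corIntro}

The first statement fails for countably many traces; see Example~\ref{exa:countable}.
The error term in Theorem~\ref{thmA} cannot be removed either:

\begin{thmIntro}[\ref{prp:counter}]
\label{thmC}
There is a separable, unital \ca{} of type~$\mathrm{I}$ on which:
\begin{enumerate}
\item
some faithful state $\varphi$ with $s(\varphi)=0$ admits no Haar unitary;
\item
there are two states that admit Haar unitaries, while their average does not;
\item
the set of states admitting a Haar unitary is not Borel for the norm topology.
\end{enumerate}
\end{thmIntro}

By~(2), the conjecture cannot be repaired by asking $\varphi$ to vanish on some other family of elements of $A^{**}$.
By~(3), it cannot be repaired by any Borel condition on $\varphi$.

There are, however, spectral criteria for exact Haar unitaries.
They involve the countable set $\Pi(\varphi)$ of irreducible representations that contain the compact operators in their image and to which $\varphi$ gives weight; see Definition~\ref{dfn:Pi}.
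The condition $s(\varphi)=0$ says that each $\pi\in\Pi(\varphi)$ maps some self-adjoint element to an operator with uncountable spectrum.
What the conjecture misses is uniformity in $\pi$.

\begin{thmIntro}[\ref{prp:criterion}]
\label{thmD}
Let $\varphi_1,\ldots,\varphi_n$ be states on a unital \ca{} $A$, with sum $\varphi$.
Assume that $\bigcap_{\pi\in\Pi(\varphi)}\spec(\pi(a))$ is uncountable for some self-adjoint $a\in A$.
Then $\varphi_1,\ldots,\varphi_n$ have a common Haar unitary.
\end{thmIntro}

Here the empty intersection is $\RR$.
Proposition~\ref{prp:sharp} gives a partial converse.
For states that are sums of faithful, normal functionals in irreducible representations, Proposition~\ref{prp:atomic} gives a necessary and sufficient condition.

In Section~\ref{sec:groups}, we verify the hypothesis of Theorem~\ref{thmD} for reduced \ca{s} of nonamenable groups.
This answers a question from \cite[Paragraph~8.4]{Thi20}.

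\begin{thmIntro}[\ref{prp:groups}]
\label{thmE}
A discrete group $G$ is nonamenable if and only if every state on $C^*_\red(G)$ admits a Haar unitary.
In that case, any finitely many states have a common one.
\end{thmIntro}

Let us compare these results with earlier work.
Haar unitaries for diffuse states on abelian \ca{s} go back to \cite[Proposition~4.1(i)]{DHR97};
a probabilistic proof in the metrizable case is given in \cite[Lemma~2.6]{ELN26}.
Besides traces, \cite{Thi20} treats nowhere scattered functionals, algebras with $T_1$ primitive ideal space, and von Neumann algebras.
Thiel and Vilalta \cite{TV24} use Haar unitaries to characterize nowhere scattered \ca{s}.
Their results do not give Theorem~\ref{thmE}, since Bell \cite{Bel26} found nonamenable groups whose reduced \ca{} has an elementary ideal-quotient.

For several measures, Lyapunov's convexity theorem yields a \emph{Borel} map that sends finitely many diffuse probability measures on $[0,1]$ to the Lebesgue measure; see for example \cite[Theorem~2.3]{Sok24}.
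Lazarev and Lieb \cite{LL13} construct a smooth circle-valued function that is annihilated by finitely many given integrable functions.
We need a continuous function for which all nonzero powers are annihilated.

\subsection*{Methods}
The proof in \cite{Thi20} builds a path of open projections.
We use Baire's theorem instead, in the spirit of Simon's work on generic continuous spectrum \cite{Sim95}.
The ambient space consists of the positive contractions with spectrum $[0,1]$ in every $\pi\in\Pi(\varphi)$.
To remove an atom from the distribution of such an element, we make the element constant on a small spectral interval, and then perturb it in the corresponding hereditary subalgebra using Kaplansky's density theorem.

To pass from one state to several, we identify the endpoints of the excursions of a distribution function, as in the coding of real trees \cite{LeG05}.
The counterexample exploits that an operator without eigenvalues has no isolated spectral points.
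Countably many constraints of this kind can force a continuous function to be constant.

\subsection*{Notation}
Throughout, $A$ is a nonzero, unital \ca.
Ideals are closed and two-sided, and $z_I\in A^{**}$ is the central, open projection of an ideal $I$.
An element is \emph{full} if it lies in no proper ideal.
Positive functionals and representations are extended normally to $A^{**}$.
The \emph{distribution} of a normal element $a$ with respect to $\varphi$ is the measure $\mu^\varphi_a(E):=\varphi(1_E(a))$.
A measure is \emph{diffuse} if it has no atoms, and a nonempty compact set is \emph{perfect} if it has no isolated points.
Numbers in references to \cite{Thi20} are those of the arXiv version.

%==========================================================
\section{The weight of scattered quotients}

In this section, we express $s(\varphi)$ through irreducible representations, and we prove the lower bound in Theorem~\ref{thmA}.

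\begin{pgr}
\label{pgr:basics}
Given an irreducible representation $\pi\colon A\to\Bdd(H_\pi)$, let $z_\pi\in A^{**}$ be its central cover, so that $z_\pi A^{**}\cong\Bdd(H_\pi)$.
We identify equivalent representations.
The projections $z_\pi$ are pairwise orthogonal, and if $\zat$ denotes their sum, then $(1-\zat)A^{**}$ has no minimal projections.
For an ideal $I$, we have $z_\pi\leq 1-z_I$ if $\pi(I)=0$, and $z_\pi\leq z_I$ otherwise.
We refer to \cite{Ped79} for these facts.
A positive functional $\varphi$ is called \emph{diffuse} if $\varphi(\zat)=0$, and \emph{atomic} if $\varphi(1-\zat)=0$.

Following Jensen \cite{Jen77}, one calls a \ca{} \emph{scattered} if all its positive functionals are atomic.
This holds if and only if all self-adjoint (hence all normal) elements have countable spectrum, and it implies that the algebra is of type~$\mathrm{I}$; see \cite{Jen77} and \cite[Theorem~1.4]{GK18}.
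Since $\|\varphi|_I\|=\varphi(z_I)$, we have
\[
s(\varphi)=\sup\big\{\varphi(1-z_I) : A/I \text{ is scattered}\big\}.
\]
As in \cite[Definition~3.5]{Thi20}, we call $\varphi$ \emph{nowhere scattered} if $\varphi(z_J-z_I)=0$ whenever $I\subseteq J$ are ideals with $J/I$ scattered.
\end{pgr}

\begin{dfn}
\label{dfn:Pi}
For a positive functional $\varphi$ on $A$, we let $\Pi(\varphi)$ be the set of irreducible representations $\pi$ such that $\varphi(z_\pi)>0$ and $\Cpct(H_\pi)\subseteq\pi(A)$.
\end{dfn}

The last condition holds as soon as $\pi(A)$ contains one nonzero compact operator.
The set $\Pi(\varphi)$ is countable, and $\Pi(\varphi+\psi)=\Pi(\varphi)\cup\Pi(\psi)$.

\begin{lma}
\label{prp:sumFormula}
The number $s(\varphi)$ is the sum of $\varphi(z_\pi)$ over those $\pi\in\Pi(\varphi)$ for which $\pi(A)$ is scattered.
\end{lma}
\begin{proof}
Let $\pi_1,\ldots,\pi_r$ be distinct such representations, and set $I:=\bigcap_j\ker(\pi_j)$.
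Then $A/I$ embeds into $\bigoplus_j\pi_j(A)$, so its self-adjoint elements have countable spectrum.
Hence $\sum_j\varphi(z_{\pi_j})\leq\varphi(1-z_I)\leq s(\varphi)$.

Conversely, let $A/I$ be scattered.
Then $\varphi((1-z_I)\,\cdot\,)$ is an atomic functional on $A/I$, and so $\varphi(1-z_I)=\sum_{\pi(I)=0}\varphi(z_\pi)$.
For each $\pi$ in this sum, $\pi(A)$ is scattered.
It is therefore of type~$\mathrm{I}$ and contains $\Cpct(H_\pi)$.
\end{proof}

\begin{exa}
\label{exa:Pi}
(1)
If $\varphi$ is diffuse or nowhere scattered, then $\Pi(\varphi)=\emptyset$.
In the second case, note that $\pi\in\Pi(\varphi)$ would give $z_\pi\leq z_J-z_I$ for $I=\ker(\pi)$ and $J=\pi^{-1}(\Cpct(H_\pi))$.

(2)
A factorial state takes only the values $0$ and $1$ on central projections of $A^{**}$.
Hence $\Pi(\varphi)$ has at most one element.

(3)
If $\tau$ is a trace and $\tau(z_\pi)>0$, then $\Bdd(H_\pi)$ has a nonzero, finite trace, and so $H_\pi$ is finite-dimensional.
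Thus, $\pi(A)$ is scattered for all $\pi\in\Pi(\tau)$, and $s(\tau)=\tau(\zat)$.
\end{exa}

The next result is a quantitative form of \cite[Lemma~4.10]{Thi20}.

\begin{lma}
\label{prp:lower}
Let $\varphi$ be a state on $A$, and let $u\in A$ be a unitary.
Then $\sup_{k\neq 0}|\varphi(u^k)|\geq s(\varphi)$.
\end{lma}
\begin{proof}
Let $\alpha$ be the total mass of the atoms of $\mu^\varphi_u$, and let $\nu$ be the diffuse part of $\mu^\varphi_u$.
If $A/I$ is scattered, then $E:=\spec(u+I)$ is countable and $1-z_I\leq 1_E(u)$.
Therefore $\alpha\geq s(\varphi)$.

Let $\varepsilon>0$, and choose atoms $\lambda_1,\ldots,\lambda_r$ of total mass at least $\alpha-\varepsilon$.
The integers $k\geq 1$ with $\max_j|\lambda_j^k-1|<\varepsilon$ have positive lower density.
Indeed, partition $\TT^r$ into $M$ sets of diameter less than $\varepsilon$.
For at least $N/M$ of the numbers $k\in\{1,\ldots,N\}$, the points $(\lambda_j^k)_j$ lie in the same set, and we subtract the smallest of these numbers from the others.

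By Wiener's lemma, $\frac1N\sum_{k=1}^N|\int \lambda^k d\nu(\lambda)|^2\to 0$.
Hence some $k\geq1$ satisfies both $\max_j|\lambda_j^k-1|<\varepsilon$ and $|\int \lambda^k d\nu(\lambda)|<\varepsilon$.
Then $|\varphi(u^k)|\geq\alpha-4\varepsilon$.
\end{proof}

%==========================================================
\section{Elements with diffuse distribution}

This section contains the category argument; see Theorem~\ref{prp:generic}.
For a finite, positive measure $\mu$ on a compact interval, we set $m(\mu):=\max_t\mu(\{t\})$.

\begin{lma}
\label{prp:usc}
The function $m$ is upper semicontinuous for the weak*-topology.
In particular, $a\mapsto m(\mu_a^\varphi)$ is upper semicontinuous on the self-adjoint part of $A$.
\end{lma}
\begin{proof}
If $m(\mu)<\varepsilon$, then the interval is covered by finitely many closed sets $F_i$ with $\mu(F_i)<\varepsilon$.
Each of the conditions $\nu(F_i)<\varepsilon$ is open in $\nu$, and together they imply $m(\nu)<\varepsilon$.
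\end{proof}

\begin{lma}
\label{prp:smallAtoms}
Let $\varphi$ be a positive functional on $A$, and let $B\subseteq A$ be a hereditary sub-\ca{} with open projection $p\in A^{**}$.
Assume that $\pi(p)$ is zero or has infinite rank for every irreducible $\pi$ with $\varphi(z_\pi)>0$.
Then, for every $\varepsilon>0$, there is a positive contraction $c\in B$ such that $\varphi(p1_{\{t\}}(c))<\varepsilon$ for all $t$.
\end{lma}
\begin{proof}
Set $M:=pA^{**}p$, the weak*-closure of $B$.
Let $z$ be the sum of all $z_\pi$ with $\varphi(z_\pi)=0$.
Then $\varphi(z)=0$ by normality.

The algebra $(1-z)M$ is the product of $(1-\zat)M$, which has no minimal projections, and of algebras $\Bdd(K)$ with $K$ infinite-dimensional.
Each nonzero term of this product unitally contains an abelian von Neumann algebra without minimal projections.
For the first term, take any maximal abelian subalgebra.
For the others, take $L^\infty([0,1])\otimes 1$ acting on $K\cong L^2([0,1])\otimes K$.

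On the projections of the product of these abelian algebras, $\varphi$ is a finite, atomless measure.
So $(1-z)p$ is a finite sum of projections on which $\varphi$ is less than $\varepsilon$.
Adding $zp$ to the list, we obtain orthogonal projections $e_1,\ldots,e_r$ with sum $p$ and with $\varphi(e_j)<\varepsilon$.

For a positive contraction $y\in M$, define a measure on $[0,1]$ by $\nu_y(E):=\varphi(p1_E(y))$.
Its total mass is $\varphi(p)$, and its $k$-th moment is $\varphi(y^k)$ for $k\geq 1$.
The element $x:=\sum_j\frac{j}{r}e_j$ satisfies $m(\nu_x)<\varepsilon$.
By Kaplansky's density theorem, $x$ is the $\sigma$-strong limit of a net of positive contractions $c_\lambda\in B$.
The moments converge, so $\nu_{c_\lambda}\to\nu_x$ in the weak*-topology.
By Lemma~\ref{prp:usc}, we eventually have $m(\nu_{c_\lambda})<\varepsilon$.
\end{proof}

\begin{thm}
\label{prp:generic}
Let $\varphi$ be a positive functional on $A$, and set
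\[
S_\varphi:=\big\{a\in A : 0\leq a\leq 1,\ \spec(\pi(a))=[0,1] \text{ for all } \pi\in\Pi(\varphi)\big\}.
\]
Then the elements $a\in S_\varphi$ for which $\mu_a^\varphi$ is diffuse form a dense $G_\delta$-subset of $S_\varphi$.
\end{thm}
\begin{proof}
The spectrum of a self-adjoint element depends continuously on the element, so $S_\varphi$ is closed.
For $\varepsilon>0$, the set $\{b\in S_\varphi: m(\mu^\varphi_b)<\varepsilon\}$ is relatively open by Lemma~\ref{prp:usc}.
By Baire's theorem, it suffices to show that it is dense.

Let $a\in S_\varphi$ and $\delta>0$.
Let $t_1,\ldots,t_r$ be the points at which $\mu_a^\varphi$ has mass at least $\varepsilon/2$.
We may assume that $r\geq 1$.
For $\kappa\in(0,\delta)$, set
\[
U_i:=(t_i-\kappa,t_i+\kappa)\cap[0,1], \qquad
C:=[0,1]\setminus\bigcup_i\overline{U_i}.
\]
Choose $\kappa$ so that the intervals $\overline{U_i}$ are disjoint, so that $\overline{U_i}\cap\{0,1\}\subseteq\{t_i\}$, and so that no point $t_i\pm\kappa$ is an atom of $\mu_a^\varphi$.

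Let $h\colon[0,1]\to[0,1]$ be the continuous function that fixes $0$ and $1$, equals $t_i$ on $U_i$, and is affine on each component of $C$.
Then $\|h(a)-a\|\leq\kappa$, and $h$ maps $C$ injectively onto $[0,1]\setminus\{t_1,\ldots,t_r\}$.

Choose continuous functions $f_i\geq 0$ on $[0,1]$ that are nonzero exactly on $U_i$.
Then $p_i:=1_{U_i}(a)$ is the open projection of $B_i:=\overline{f_i(a)Af_i(a)}$.

\emph{Claim: Lemma~\ref{prp:smallAtoms} applies to $B_i$.}
Assume that $\varphi(z_\pi)>0$ and that $\pi(p_i)$ has finite, nonzero rank.
Then $\pi(f_i(a))$ is a nonzero compact operator, and so $\pi\in\Pi(\varphi)$.
But then $\spec(\pi(a))$ contains the infinite set $U_i$, and $\pi(p_i)$ has infinite rank.
This contradiction proves the claim.

We obtain positive contractions $c_i\in B_i$ with $\varphi(p_i1_{\{t\}}(c_i))<\varepsilon/(2r)$ for all $t$.
Choose real numbers $\eta_i$ with $0<|\eta_i|<\delta$ and $t_i+\eta_i\in[0,1]$, and set
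\[
b:=h(a)+\sum_{i=1}^r\eta_ic_i.
\]
Then $b$ commutes with each $p_i$ and with $q:=1_C(a)$.
It agrees with $h(a)$ on $1-\sum_ip_i$, and $bp_i=t_ip_i+\eta_ic_i$.
Hence $0\leq b\leq 1$ and $\|b-a\|<2\delta$.

Let $\pi\in\Pi(\varphi)$.
Since $C$ is relatively open in $\spec(\pi(a))=[0,1]$, it is contained in the spectrum of the restriction of $\pi(a)$ to the range of $\pi(q)$.
Thus $\spec(\pi(b))$ contains the dense subset $h(C)$ of $[0,1]$.
This shows that $b\in S_\varphi$.

Finally, $\varphi(1-q-\sum_ip_i)=0$ by the choice of $\kappa$.
For every $t$, we therefore have
\[
\mu_b^\varphi(\{t\})
=\mu_a^\varphi\big(C\cap h^{-1}(t)\big)+\sum_{i=1}^r\varphi\big(p_i1_{\{(t-t_i)/\eta_i\}}(c_i)\big)
<\frac{\varepsilon}{2}+\frac{\varepsilon}{2}. \qedhere
\]
\end{proof}

If $\Pi(\varphi)=\emptyset$, then $S_\varphi$ consists of all positive contractions.
So for a diffuse or nowhere scattered functional, a generic positive contraction has diffuse distribution.

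\begin{rmk}
The proofs of \cite[Lemmas~4.2 and~4.5]{Thi20} use the inequality $\varphi(p\vee q)\leq\varphi(p)+\varphi(q)$.
It holds for traces, but it fails for pure states on $M_2(\CC)$.
We do not use these lemmas or their consequences.
In particular, Theorem~\ref{prp:generic} gives an independent proof that nontracial, nowhere scattered states admit Haar unitaries.
\end{rmk}

%==========================================================
\section{Common Haar unitaries}

In this section, we show that finitely many positive functionals have a common Haar unitary whenever their sum has one.
We then deduce Theorem~\ref{thmD}.

\begin{lma}
\label{prp:tree}
Let $\sigma$ and $\rho$ be finite, diffuse Borel measures on $[0,1]$, where $\rho$ is positive, and $\sigma$ is real with $\sigma([0,1])=0$.
Then there is a continuous map $f\colon[0,1]\to[0,1]$ such that $f_*\sigma=0$ and $f_*\rho$ is diffuse.
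\end{lma}
\begin{proof}
The function $F(t):=\sigma([0,t])$ is continuous, has bounded variation, and vanishes at $0$ and $1$.
For $y>0$, we call the components of $\{|F|>y\}$ the \emph{excursions of level $y$}.
They are intervals $(s,t)$ with $|F(s)|=|F(t)|=y$.

Let $B_0$ be the set of continuous functions $f\colon[0,1]\to\CC$ of bounded variation such that $f(s)=f(t)$ for every excursion $(s,t)$ of every level.
This is a unital ${}^*$-algebra that contains $|F|$.
Let $B$ be its closure in $C([0,1])$.

\emph{Claim~1: We have $\int f\,d\sigma=0$ for all $f\in B$.}
For $f\in B_0$, integration by parts and Fubini's theorem give
\[
\int f\,d\sigma=-\int F\,df
=-\int_0^\infty\Big( df\big(\{F>y\}\big)-df\big(\{F<-y\}\big)\Big)\,dy,
\]
where $df$ is the Stieltjes measure of $f$.
Both sets are countable disjoint unions of excursions, and $df((s,t))=f(t)-f(s)=0$ for each excursion.
The claim follows.

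\emph{Claim~2: If $L\subseteq[0,1]$ is a nonempty, closed set on which all functions in $B$ are constant, then $\rho(L)=0$.}
Let $c$ be the value of $|F|$ on $L$, and set $l:=\min L$ and $r:=\max L$.

We first show that $|F|\geq c$ on $[l,r]$.
Otherwise, there are $x\in(l,r)$ and $y$ with $|F(x)|<y<c$.
Let $W$ be the excursion of level $y$ that contains $l$, and set $g:=(|F|-y)1_W$.
This function is continuous and of bounded variation.
It vanishes at the endpoints of all excursions of level at most $y$.
The closure of an excursion of higher level is either contained in $W$ or disjoint from $W$.
Hence $g\in B_0$.
This is a contradiction, since $g(l)>0=g(r)$.

Now consider
\[
k(x):=\rho(L\cap[0,x])\cdot\rho(L\cap[x,1]).
\]
This function is continuous, has bounded variation, and vanishes outside $(l,r)$.
An excursion of level at least $c$ does not meet $L$, so $k$ is constant on its closure.
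The endpoints of an excursion of level less than $c$ lie outside $[l,r]$, so $k$ vanishes at both.
Thus $k\in B_0$, and therefore $k=k(l)=0$ on $L$.
If $\rho(L)>0$, then the smallest $x$ with $\rho(L\cap[0,x])=\rho(L)/2$ belongs to $L$ and satisfies $k(x)>0$.
This proves the claim.

The spectrum of $B$ is a quotient of $[0,1]$, and by Claim~2 the fibers of the quotient map are $\rho$-null.
So $\rho$ defines a diffuse functional on $B$.
Theorem~\ref{prp:generic} provides $f\in B$ with $0\leq f\leq 1$ such that $f_*\rho$ is diffuse.
By Claim~1, all moments of $f_*\sigma$ vanish.
\end{proof}

For $n=1$, compare the next result with \cite[Proposition~4.9]{Thi20}.

\begin{prp}
\label{prp:common}
Let $\varphi_1,\ldots,\varphi_n$ be positive functionals on $A$, with sum $\varphi$.
Then the following are equivalent:
\begin{enumerate}
\item
$\varphi_1,\ldots,\varphi_n$ have a common Haar unitary;
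\item
$\varphi$ admits a Haar unitary;
\item
$\mu_a^\varphi$ is diffuse for some self-adjoint $a\in A$;
\item
there is a positive contraction $a\in A$ such that each $\mu_a^{\varphi_j}$ is a multiple of the Lebesgue measure on $[0,1]$.
\end{enumerate}
\end{prp}
\begin{proof}
Clearly~(1) implies~(2).
To pass from~(2) to~(3), take $a=u+u^*$.
To pass from~(4) to~(1), take $u=\exp(2\pi ia)$.

To show that~(3) implies~(4), we may discard zero functionals and assume that each $\varphi_j$ is a state.
We construct positive contractions $a_1,\ldots,a_n$ such that $a_j$ has diffuse distribution for all $n$ states, and has the same distribution for $\varphi_1,\ldots,\varphi_j$.
An affine image of the element from~(3) serves as $a_1$.
Given $a_j$, apply Lemma~\ref{prp:tree} to
\[
\sigma:=\mu_{a_j}^{\varphi_{j+1}}-\mu_{a_j}^{\varphi_1}, \qquad
\rho:=\mu_{a_j}^{\varphi},
\]
and set $a_{j+1}:=f(a_j)$.

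In the end, $a_n$ has one and the same diffuse distribution for all $\varphi_j$.
Its distribution function $H$ is continuous, and $a:=H(a_n)$ satisfies~(4).
\end{proof}

\begin{thm}
\label{prp:criterion}
Let $\varphi_1,\ldots,\varphi_n$ be positive functionals on $A$, with sum $\varphi$.
Assume that $\bigcap_{\pi\in\Pi(\varphi)}\spec(\pi(a))$ is uncountable for some self-adjoint $a\in A$.
Then $\varphi_1,\ldots,\varphi_n$ have a common Haar unitary.
\end{thm}
\begin{proof}
The intersection is closed and uncountable, so it contains a Cantor set.
Choose a continuous function $h\colon\RR\to[0,1]$ that maps this Cantor set onto $[0,1]$.
Then $h(a)\in S_\varphi$, and so $S_\varphi\neq\emptyset$.
Now apply Theorem~\ref{prp:generic} and Proposition~\ref{prp:common}.
\end{proof}

\begin{cor}
\label{prp:commonNWS}
Any finitely many diffuse or nowhere scattered positive functionals on $A$ have a common Haar unitary.
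In particular, given a diffuse trace $\tau$ and a finite set $F\subseteq A$, there is a unitary $u\in A$ with $\tau(xu^k)=0$ for all $x\in F$ and all $k\neq0$.
\end{cor}
\begin{proof}
The first statement follows from Example~\ref{exa:Pi}(1) and Theorem~\ref{prp:criterion}.
For the second, we may assume that each $x\in F$ is positive.
Then $\tau(x\,\cdot\,)$ is positive and dominated by $\|x\|\tau$, and hence diffuse.
\end{proof}

\begin{exa}
\label{exa:countable}
On $C([0,1])$, consider the averages over the nondegenerate intervals with rational endpoints.
These are countably many diffuse tracial states.
Only the zero function is annihilated by all of them, so they have no common Haar unitary.
\end{exa}

%==========================================================
\section{States admitting approximate Haar unitaries}

We now prove Theorem~\ref{thmA}.
The point is that the hypothesis of Theorem~\ref{prp:criterion} can be met for finitely many nonscattered quotients at a time.

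\begin{lma}
\label{prp:finitelyMany}
Let $\pi_1,\ldots,\pi_r$ be irreducible representations of $A$ such that no $\pi_j(A)$ is scattered.
Then some positive contraction $a\in A$ satisfies $\spec(\pi_j(a))=[0,1]$ for all~$j$.
\end{lma}
\begin{proof}
Each $\pi_j(A)$ has a positive functional that is not atomic.
Normalizing its diffuse part and composing with $\pi_j$, we get a state $\omega_j$ on $A$.
It is diffuse, because $\pi_j(A)^{**}$ is a direct summand of $A^{**}$.
By Corollary~\ref{prp:commonNWS} and Proposition~\ref{prp:common}, there is a positive contraction $a$ such that each $\mu_a^{\omega_j}$ is the Lebesgue measure on $[0,1]$.
This measure is supported in $\spec(\pi_j(a))$.
\end{proof}

\begin{thm}
\label{prp:formula}
Let $\varphi_1,\ldots,\varphi_n$ be states on $A$, and let $\varepsilon>0$.
Then there are positive functionals $\psi_j\leq\varphi_j$ that have a common Haar unitary $u$ and satisfy $\|\varphi_j-\psi_j\|\leq s(\varphi_j)+\varepsilon$.
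Consequently,
\[
s(\varphi_j)\leq\sup_{k\neq 0}|\varphi_j(u^k)|\leq s(\varphi_j)+\varepsilon
\]
for all $j$.
If each $\varphi_j$ is tracial or has finite $\Pi(\varphi_j)$, then one may take $\varepsilon=0$.

In particular, $\inf_u\sup_{k\neq0}|\varphi(u^k)|=s(\varphi)$ for every state $\varphi$.
\end{thm}
\begin{proof}
Set $\varphi:=\sum_j\varphi_j$, and let $\Pi'$ be the set of $\pi\in\Pi(\varphi)$ for which $\pi(A)$ is not scattered.
Choose a finite set $F\subseteq\Pi'$ with $\sum_{\pi\in\Pi'\setminus F}\varphi(z_\pi)\leq\varepsilon$.
Under the additional assumption, $\Pi'$ is finite by Example~\ref{exa:Pi}(3), and $F=\Pi'$ works for $\varepsilon=0$.
Set
\[
z:=\sum_{\pi\in\Pi(\varphi)\setminus F}z_\pi, \qquad
\psi_j:=\varphi_j((1-z)\,\cdot\,).
\]
By Lemma~\ref{prp:sumFormula}, we have $\|\varphi_j-\psi_j\|=\varphi_j(z)\leq s(\varphi_j)+\varepsilon$.
Further, $\Pi(\psi_j)\subseteq F$.
By Lemma~\ref{prp:finitelyMany} and Theorem~\ref{prp:criterion}, the $\psi_j$ have a common Haar unitary $u$.
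Then $|\varphi_j(u^k)|\leq\|\varphi_j-\psi_j\|$ for $k\neq 0$.
The lower bound holds for every unitary by Lemma~\ref{prp:lower}.
\end{proof}

\begin{thm}
\label{prp:main}
For states $\varphi_1,\ldots,\varphi_n$ on $A$, conditions \textup{(1)--(3)} of Theorem~\ref{thmA} are equivalent.
If each $\varphi_j$ is tracial or has finite $\Pi(\varphi_j)$, then they are equivalent to the existence of a common Haar unitary.
\end{thm}
\begin{proof}
To show that~(1) implies~(3), let $\varepsilon\in(0,1)$ and take $\psi_j$ as in Theorem~\ref{prp:formula}.
The states $\psi_j/\|\psi_j\|$ have a common Haar unitary and are within $2\varepsilon$ of the $\varphi_j$.
Condition~(3) implies~(2) since $\|u^k\|=1$, and~(2) implies~(1) by Lemma~\ref{prp:lower}.
The last statement follows from the case $\varepsilon=0$ of Theorem~\ref{prp:formula}.
\end{proof}

By Example~\ref{exa:Pi}, the last statement covers factorial and nowhere scattered states.

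\begin{cor}
A factorial state $\varphi$, for example a pure state, admits a Haar unitary if and only if the image $\pi_\varphi(A)$ of its GNS-representation is not scattered.
\end{cor}
\begin{proof}
For an ideal $I$, the number $\varphi(1-z_I)$ is $1$ if $\pi_\varphi(I)=0$, and is $0$ otherwise.
Hence $s(\varphi)=0$ if and only if $\pi_\varphi(A)$ is not scattered.
\end{proof}

\begin{cor}
\label{prp:noFD}
The states admitting a Haar unitary are norm-dense in the state space of $A$ if and only if $A$ has no nonzero finite-dimensional representations.
\end{cor}
\begin{proof}
By Theorem~\ref{prp:main}, density means that $A$ has no nonzero scattered quotient.
Matrix algebras are scattered.
Conversely, a nonzero, unital, scattered \ca{} has a simple, unital quotient of type~$\mathrm{I}$, which is a matrix algebra.
\end{proof}

%==========================================================
\section{States without Haar unitaries}

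In this section, we disprove \cite[Conjecture~6.1]{Thi20}.
We begin with an exact criterion for the class of states from which the counterexamples are taken.

\begin{prp}
\label{prp:atomic}
Let $\varphi=\sum_n\omega_n\circ\pi_n$ be a state on $A$, where the $\pi_n\colon A\to\Bdd(H_n)$ are countably many irreducible representations, and $\omega_n$ is a faithful, normal, positive functional on $\Bdd(H_n)$.
Then $\varphi$ admits a Haar unitary if and only if there is a self-adjoint $a\in A$ such that $\spec(\pi_n(a))$ is perfect for every $n$.
\end{prp}
\begin{proof}
We use condition~(3) of Proposition~\ref{prp:common}.
If $\mu_a^\varphi$ is diffuse, then $\pi_n(a)$ has no eigenvalues, since $\omega_n$ is faithful.
Hence its spectrum is perfect.

For the converse, let $O$ be the norm closure of the unitary orbit of $a$.
Then $\spec(\pi_n(b))=\spec(\pi_n(a))$ for all $b\in O$.
The state $\varphi$ is a countable sum of functionals $\psi=\langle\pi(\cdot)\xi,\xi\rangle$, where $\pi$ is one of the $\pi_n$.
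By Baire's theorem and Lemma~\ref{prp:usc}, it suffices to show that $\{b\in O: m(\mu_b^\psi)<\varepsilon\}$ is dense in $O$ for each such $\psi$ and each $\varepsilon>0$.

Let $b\in O$ and $\delta>0$.
Let $t_1,\ldots,t_r$ be the atoms of $\mu_b^\psi$ of mass at least $\varepsilon$, and choose disjoint open intervals $U_j\ni t_j$ of length less than $\delta$.
Let $B_j$ be the hereditary sub-\ca{} with open projection $p_j:=1_{U_j}(b)$.
It acts irreducibly on the range $K_j$ of $\pi(p_j)$.

The set $U_j\cap\spec(\pi(b))$ is infinite.
So $U_j$ contains arbitrarily many disjoint intervals with nonzero spectral subspaces for $\pi(b)$.
Adding vectors of equal norm from sufficiently many of these, we find $\eta_j\in K_j$ with $\|\eta_j\|=\|\pi(p_j)\xi\|$ whose spectral measure has only atoms of mass less than $\varepsilon$.
Kadison's transitivity theorem gives a self-adjoint $h_j\in B_j$ with $\exp(i\pi(h_j))\pi(p_j)\xi=\eta_j$.

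Set $v:=\exp(i\sum_jh_j)$.
Since $\|(b-t_j)p_j\|\leq\delta$, we have $\|v^*bv-b\|\leq2\delta$.
The distribution of $v^*bv$ with respect to $\psi$ is the spectral measure for $\pi(b)$ of the vector
\[
\pi(v)\xi=\pi\Big(1-\sum_jp_j\Big)\xi+\sum_j\eta_j,
\]
and all its atoms have mass less than $\varepsilon$.
\end{proof}

\begin{pgr}
\label{pgr:construction}
Set $X:=[0,1]^2$.
Let $N$ be the countable set consisting of the symbol $0$ and of all triples $(p,q,l)$, where $p<q$ are rationals in $[0,1]$ and $l\geq1$ is an integer.
Define closed subsets of $X$ by
\[
X_0:=[0,1]\times\{0\}, \qquad
X_{(p,q,l)}:=\{(p,0)\}\cup\big(\{q\}\times[0,\tfrac1l]\big).
\]
For $n\in N$, let $\rho_n\colon C(X)\to\Bdd(H_n)$ be the restriction to $X_n$, followed by a faithful, unital representation of $C(X_n)$ of infinite multiplicity on a separable Hilbert space.
Let $J:=\bigoplus_n\Cpct(H_n)$ be the $c_0$-sum, and set
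\[
A:=\big\{(\rho_n(f))_n+k : f\in C(X),\ k\in J\big\}\subseteq\prod_{n\in N}\Bdd(H_n).
\]
As the sum of a sub-\ca{} and an ideal, $A$ is a \ca.
Since $\bigcup_nX_n$ is dense in $X$, we have $A/J\cong C(X)$.
Thus $A$ is separable, unital and of type~$\mathrm{I}$.

The coordinate maps $\pi_n\colon A\to\Bdd(H_n)$ are irreducible, and $\pi_n(A)/\Cpct(H_n)\cong C(X_n)$.
In particular, no $\pi_n(A)$ is scattered.

Fix faithful, normal, positive functionals $\omega_n$ on $\Bdd(H_n)$ with $\sum_n\|\omega_n\|<\infty$.
For a closed, possibly empty set $Y\subseteq[0,1]$, set
\[
N(Y):=\{0\}\cup\big\{(p,q,l)\in N : [p,q]\cap Y=\emptyset\big\},
\]
and let $\varphi_Y$ be the state obtained by normalizing $\sum_{n\in N(Y)}\omega_n\circ\pi_n$.
By Lemma~\ref{prp:sumFormula}, we have $s(\varphi_Y)=0$ for every $Y$.
\end{pgr}

\begin{thm}
\label{prp:counter}
In the setting of Paragraph~\ref{pgr:construction}, the state $\varphi_Y$ admits a Haar unitary if and only if $Y$ is uncountable.
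Moreover:
\begin{enumerate}
\item
$\varphi_\emptyset$ is faithful, satisfies $s(\varphi_\emptyset)=0$, and admits no Haar unitary;
\item
$\varphi_{[0,1/3]}$ and $\varphi_{[2/3,1]}$ admit Haar unitaries, but their average does not;
\item
the set of states on $A$ admitting a Haar unitary is not Borel for the norm topology.
\end{enumerate}
\end{thm}
\begin{proof}
Let $a\in A$ be self-adjoint with image $f\in C(X)$, and set $g(x):=f(x,0)$.

\emph{Claim: If $\spec(\pi_n(a))$ is perfect for all $n\in N(Y)$, then $g$ is not constant, but it is constant on each component of $[0,1]\setminus Y$.}
A spectral point of a self-adjoint operator is isolated unless it lies in the essential spectrum.
The essential spectrum of $\pi_n(a)$ is $f(X_n)$.
Hence $f(X_n)$ is perfect for $n\in N(Y)$.

For $n=0$, this shows that $g$ is not constant.
For $n=(p,q,l)$, it shows that $g(p)$ lies in the compact set $f(\{q\}\times[0,\frac1l])$, since otherwise it would be isolated in $f(X_n)$.
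Letting $l\to\infty$, we get $g(p)=g(q)$ for all rationals $p<q$ with $[p,q]\cap Y=\emptyset$.
The claim follows by continuity.

If $Y$ is countable, then a function $g$ as in the claim has countable image, which is impossible for a nonconstant, continuous function on $[0,1]$.
By Proposition~\ref{prp:atomic}, $\varphi_Y$ admits no Haar unitary.
This includes~(1).

If $Y$ is uncountable, let $g$ be the distribution function of a diffuse probability measure on $Y$, and set $f(x,y):=g(x)+y$.
Then $f(X_0)=[0,1]$, and $f(X_n)=[g(q),g(q)+\frac1l]$ for $n=(p,q,l)\in N(Y)$.
So Proposition~\ref{prp:atomic} applies to $a:=(\rho_n(f))_n$, and $\varphi_Y$ admits a Haar unitary.

To prove~(2), assume that the average admits a Haar unitary.
By Proposition~\ref{prp:atomic}, one element $a$ satisfies the hypothesis of the claim for both sets.
Then $g$ is constant on $(\frac13,1]$ and on $[0,\frac23)$ without being constant, a contradiction.

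To prove~(3), equip the closed subsets of $[0,1]$ with the Vietoris topology.
Each condition $n\in N(Y)$ is open in $Y$, so $Y\mapsto N(Y)$ is a Borel map to $\{0,1\}^N$.
On the subsets $E\subseteq N$ containing $0$, the normalization of $\sum_{n\in E}\omega_n\circ\pi_n$ depends norm-continuously on $E$.
Thus $Y\mapsto\varphi_Y$ is Borel.
By a theorem of Hurewicz, the uncountable closed subsets of $[0,1]$ do not form a Borel set; see \cite[Theorem~27.5]{Kec95}.
\end{proof}

Call an ideal \emph{small} if it is contained in every maximal ideal.
A similar construction shows that the spectral hypothesis of Theorem~\ref{prp:criterion} is necessary if one asks for a conclusion that is insensitive to small ideals.

\begin{prp}
\label{prp:sharp}
Let $D$ be a nonzero, unital \ca.
Consider the statements:
\begin{enumerate}
\item
some self-adjoint element of $D$ has spectrum $[0,1]$ in every nonzero quotient;
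\item
whenever $J$ is a small ideal in a unital \ca{} $A$ with $A/J\cong D$, every state on $A$ admits a Haar unitary.
\end{enumerate}
Then~\textup{(1)} implies~\textup{(2)}.
The converse holds if $D$ is separable and quasidiagonal.
\end{prp}
\begin{proof}
Assume~(1), and lift the given element to a self-adjoint $a\in A$.
The kernel of an irreducible representation $\pi$ lies in a maximal ideal $M$, and $J\subseteq M$.
Thus $\spec(\pi(a))\supseteq\spec(a+M)=[0,1]$, and Theorem~\ref{prp:criterion} applies.

For the converse, quasidiagonality provides unital, completely positive maps $\psi_n\colon D\to M_{r_n}(\CC)$ that are asymptotically multiplicative and asymptotically isometric; see \cite[Section~7.1]{BO08}.
The primitive ideal space of $D$ is second countable.
Hence there is a countable family $\mathcal{I}$ of proper ideals such that every proper ideal is the closure of an increasing union of members of $\mathcal{I}$.
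Let $(I_n)_n$ list each member of $\mathcal{I}$ infinitely often.
Let $\rho_n$ be a unital representation of $D$ of infinite multiplicity, with kernel $I_n$, on a separable Hilbert space $K_n$.
Set
\[
H_n:=\CC^{r_n}\oplus K_n,\qquad
J:=\bigoplus_n\Cpct(H_n),\qquad
\Phi(d):=\big(\psi_n(d)\oplus\rho_n(d)\big)_n.
\]
Modulo $J$, the map $\Phi$ is an injective ${}^*$-homomorphism.
So $A:=\Phi(D)+J$ is a unital \ca{} with $A/J\cong D$.
The only irreducible representations of $A$ that do not vanish on $J$ are the coordinate maps $\pi_n$.
Their images are not simple, so $J$ is small.

By~(2) and Proposition~\ref{prp:atomic}, there is a self-adjoint element $a=\Phi(d)+(k_n)_n$ such that each $\spec(\pi_n(a))$ is perfect.
This set then equals the essential spectrum, which is $\spec(d+I_n)$.
Therefore every point of $\spec(\psi_n(d))$ is within $\|k_n\|$ of $\spec(d+I_n)$.

For continuous $f$, we have $\|f(\psi_n(d))\|\to\|f(d)\|$.
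So the distance from any $t\in\spec(d)$ to $\spec(\psi_n(d))$ tends to zero.
Since each $I\in\mathcal{I}$ is listed infinitely often, we get $\spec(d+I)=\spec(d)$, that is, $\|f(d)+I\|=\|f(d)\|$ for all $f$.
This equality passes to closures of increasing unions, and so to all proper ideals.
As $\spec(d)$ is perfect, some continuous function $h$ maps it onto $[0,1]$.
Then $h(d)$ satisfies~(1).
\end{proof}

The algebra in Theorem~\ref{prp:counter} has characters.
We do not treat here whether the absence of finite-dimensional representations gives exact Haar unitaries for all states.
Proposition~\ref{prp:sharp} ties this to the structural property~(1), which we verify next for groups.

%==========================================================
\section{States on reduced group C*-algebras}
\label{sec:groups}

Let $G$ be a discrete group, and let $u_g$ denote the canonical unitaries in $C^*_\red(G)\subseteq\Bdd(\ell^2(G))$.
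For nonamenable $G$, we construct an element with spectrum $[0,1]$ in every nonzero quotient by repeatedly splitting full elements.
The use of boundary actions to study ideals of $C^*_\red(G)$ comes from \cite{KK17} and \cite{BKKO17}.

\begin{lma}
\label{prp:splitting}
Let $\mathcal{L}$ be a nonempty, relatively open subset of the positive cone of $A$ that consists of full elements.
Assume that for each $b\in\mathcal{L}$, the algebra $\overline{bAb}$ contains two orthogonal elements of $\mathcal{L}$.
Then some positive contraction in $A$ has spectrum $[0,1]$ in every nonzero quotient.
\end{lma}
\begin{proof}
If $b\in\mathcal{L}$, then $(b-\varepsilon)_+\in\mathcal{L}$ for small $\varepsilon>0$, and $\min(b/\varepsilon,1)\in\overline{bAb}$ acts as a unit on $(b-\varepsilon)_+$.
Starting from any $b_\emptyset\in\mathcal{L}$, we can therefore choose $b_w\in\mathcal{L}$ and positive contractions $e_w$, for all nonempty binary words $w$, such that
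\[
e_wb_w=b_w,\qquad
e_{v0},e_{v1}\in\overline{b_vAb_v},\qquad
e_{v0}e_{v1}=0
\]
for all words $v$ and all nonempty words $w$.

The algebras $\overline{b_wAb_w}$ decrease as $w$ is extended.
It follows that the $e_v$ with $v$ of a fixed length are pairwise orthogonal.
Further, for $1\leq|v|\leq|w|$, we have $e_vb_w=b_w$ if $v$ is an initial segment of $w$, and $e_vb_w=0$ otherwise.
Set
\[
a_n:=\sum_{j=1}^n2^{-j}\sum_{|v|=j-1}e_{v1}.
\]
These elements converge to a positive contraction $a$, and $\|a-a_n\|\leq2^{-n}$.

For $w=w_1\cdots w_n$, we have $a_nb_w=(\sum_jw_j2^{-j})b_w$.
If $I$ is a proper ideal, then $b_w\notin I$.
So $\spec(a_n+I)$ contains all multiples of $2^{-n}$ in $[0,1)$, and it follows that $\spec(a+I)=[0,1]$.
\end{proof}

\begin{pgr}
A \emph{$G$-boundary} is a compact, Hausdorff $G$-space $X$ such that the weak*-closed orbit of every Radon probability measure on $X$ contains all point masses.
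In particular, the action is minimal.
By a theorem of Furstenberg, every nonamenable group has a boundary with more than one point; see \cite[Chapter~III]{Gla76}.
Such a boundary has no isolated points.
Otherwise it would be finite by minimality, and the uniform measure would be invariant.
\end{pgr}

\begin{lma}
\label{prp:boundary}
Let $X$ be a $G$-boundary, let $F\subseteq X$ be finite, and let $U_1,U_2\subseteq X$ be nonempty and open.
Then there is $g\in G$ with $gF\subseteq U_1$ and $g^{-1}F\subseteq U_2$.
\end{lma}
\begin{proof}
Fix $\varepsilon>0$ with $2|F|\varepsilon<1$.
For $i=1,2$, choose a continuous function $f_i\colon X\to[0,1]$ that equals $1$ outside $U_i$ and vanishes somewhere.

Some convex combination of the functions $x\mapsto f_i(gx)$ is everywhere less than $\varepsilon$.
Otherwise, Hahn--Banach separation from the open, convex set $\{f:\max f<\varepsilon\}$ would give a probability measure $\mu$ with $\int f_i(gx)\,d\mu(x)\geq\varepsilon$ for all $g$, which is impossible on a boundary.
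We thus obtain finitely supported probability measures $\nu_i$ on $G$ such that
\[
\nu_i\big(\{g : gx\notin U_i\}\big)<\varepsilon \quad\text{for all } x\in X.
\]

Pick $g_1$ and $g_2$ independently with laws $\nu_1$ and $\nu_2$, and set $g:=g_1g_2^{-1}$.
Let $x\in F$.
Conditioning on $g_2$ shows that $gx\notin U_1$ has probability less than $\varepsilon$.
Conditioning on $g_1$ shows the same for $g^{-1}x\notin U_2$.
With positive probability, none of these $2|F|$ events occurs.
\end{proof}

\begin{thm}
\label{prp:groups}
For a discrete group $G$, the following are equivalent:
\begin{enumerate}
\item
$G$ is nonamenable;
\item
some positive element of $C^*_\red(G)$ has spectrum $[0,1]$ in every nonzero quotient;
\item
any finitely many states on $C^*_\red(G)$ have a common Haar unitary;
\item
every state on $C^*_\red(G)$ admits a Haar unitary.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{prp:criterion}, (2) implies~(3), which implies~(4).
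If $G$ is amenable, then $C^*_\red(G)$ has a character, so~(4) implies~(1).

To show that~(1) implies~(2), set $A:=C^*_\red(G)$.
Fix a boundary $X$ with more than one point, and fix $x_0\in X$.
For open $U\subseteq X$, let $P_U$ be the projection onto $H_U:=\ell^2(\{h\in G: hx_0\in U\})$.
Then $u_gH_U=H_{gU}$, and $H_U\neq\{0\}$ if $U\neq\emptyset$.
Let $\mathcal{L}$ be the set of positive $b\in A$ such that
\[
P_UbP_U\geq\delta P_U
\]
for some nonempty, open set $U$ and some $\delta>0$.
Then $\mathcal{L}$ is relatively open and contains $1$.
We verify the other assumptions of Lemma~\ref{prp:splitting}.
Let $b\in\mathcal{L}$, with $U$ and $\delta$ as above.

\emph{Claim~1: The element $b$ is full.}
Let $I\subseteq A$ be a proper ideal.
The states on $\Bdd(\ell^2(G))$ that vanish on $I$ form a nonempty, compact set that is invariant under conjugation by each $u_g$.
Restrict them along the equivariant representation $f\mapsto M_f$ of $C(X)$, where $M_f$ is multiplication by $h\mapsto f(hx_0)$.
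The result is a nonempty, closed, invariant set of probability measures, so it contains all point masses.

Choose $x\in U$ and $f\in C(X)$ with $0\leq f\leq1_U$ and $f(x)=1$.
We obtain a state $\omega$ that vanishes on $I$ and satisfies $\omega(P_U)\geq\omega(M_f)=1$.
Then $\omega(b)=\omega(P_UbP_U)\geq\delta$, and so $b\notin I$.

\emph{Claim~2: There is a self-adjoint $c\in bAb$ with $c_+,c_-\in\mathcal{L}$.}
After scaling, we may assume that $\|b\|\leq1$, and hence $\delta\leq1$.
Set $\eta:=\delta^4/32$.
Choose a self-adjoint contraction $b'\in\CC[G]$ with $\|b-b'\|\leq\eta$, and let $T\subseteq G$ be its finite support.
Then $\|b'\xi\|\geq(\delta-\eta)\|\xi\|$ for all $\xi\in H_U$.

Pick $x\in U$.
Since $U$ is infinite, there are pairwise disjoint, nonempty, open sets $U_1,U_2,W$ with $U_1,U_2\subseteq U$ and $Tx\subseteq W$.
Apply Lemma~\ref{prp:boundary} to $F=Tx$ to obtain $g$.
After shrinking $W$, we have $gW\subseteq U_1$ and $g^{-1}W\subseteq U_2$.
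Choose an open set $V$ with $x\in V\subseteq U$ and $TV\subseteq W$.
Set
\[
y:=\tfrac12(u_g+u_g^*),\qquad c:=byb,\qquad c':=b'yb'.
\]
Then $\|c\|\leq 1$ and $\|c-c'\|\leq2\eta$.

Let $\xi\in H_V$ be a unit vector.
Then $b'\xi\in H_W$.
So $yb'\xi$ lies in $H_{U_1}\oplus H_{U_2}\subseteq H_U$, is orthogonal to $b'\xi$, and has norm $\|b'\xi\|/\sqrt2$.
Therefore $\langle c'\xi,\xi\rangle=0$ and $\|c'\xi\|\geq(\delta-\eta)^2/\sqrt2$.
By the choice of $\eta$, we get
\[
|\langle c\xi,\xi\rangle|\leq\delta^4/16, \qquad \|c\xi\|\geq\delta^2/2.
\]
Since $2c_\pm=|c|\pm c\geq c^2\pm c$, it follows that $\langle c_\pm\xi,\xi\rangle\geq\delta^4/16$.
Thus $P_Vc_\pm P_V\geq(\delta^4/16)P_V$, which proves the claim.

The elements $c_+$ and $c_-$ are orthogonal and lie in $\overline{bAb}$.
Now~(2) follows from Lemma~\ref{prp:splitting}.
\end{proof}

\end{document}
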